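\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Continuous laminations]{Unique ergodicity of continuous laminations by complex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL$ be a compact lamination by complex hypersurfaces, without compact leaf, in a compact K\"ahler manifold. No transverse regularity is assumed. We prove that one of the following holds:

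- All harmonic currents of $\LL$ are closed, and their cohomology classes are proportional.

- There is exactly one harmonic current of mass one, and it is $dd^c$-closed.

\noindent In the projective plane the second case always holds. This removes the hypotheses of transverse regularity or finite transverse energy from the uniqueness theorem of Forn\ae ss and Sibony.
\end{abstract}

\maketitle

\section{Introduction}

A lamination by complex hypersurfaces is a compact subset of a complex manifold which is locally a disjoint union of holomorphic graphs. It need not carry an invariant transverse measure. By a theorem of Garnett \cite{garnett,candel}, it always carries a harmonic current, and these currents describe the statistics of Brownian motion along the leaves. The lamination is \emph{uniquely ergodic} if it has only one harmonic current up to a constant factor.

Disjointness of the graphs only forces the holonomy to be H\"older continuous. The known proofs of unique ergodicity need more, because they require the distance between two neighbouring plaques to vary by a bounded factor. We show that nothing more is needed, in any dimension.

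\begin{mainthm}
Let $\LL$ be a lamination by complex hypersurfaces, without compact leaf, in a compact K\"ahler manifold $(X,\omega)$ of dimension $n\geq2$. Then every harmonic current of $\LL$ is $dd^c$-closed, and exactly one of the following holds.
\begin{enumerate}
\item[(a)] Every harmonic current is closed. Those of mass one have the same cohomology class $\alpha$, and $\alpha^2\cdot\{\omega\}^{n-2}=0$.
\item[(b)] There is a unique harmonic current of mass one. It is not closed, and its class $\alpha$ satisfies $\alpha^2\cdot\{\omega\}^{n-2}>0$.
\end{enumerate}
In particular, $\LL$ is uniquely ergodic if it has no invariant transverse measure.
\end{mainthm}

\begin{maincor}
A compact lamination by Riemann surfaces in $\mathbb P^2$ without compact leaf directs exactly one positive $dd^c$-closed current of mass one.
\end{maincor}

Forn\ae ss and Sibony \cite{fs} proved this corollary for laminations of class $\mathcal C^1$. For continuous laminations they had to assume that the transverse energy is finite, and the general case was left open. Their theorem was extended to Lipschitz laminations in homogeneous surfaces by P\'erez-Garrand\'es \cite{pg}, and in all compact K\"ahler surfaces by Dinh, Nguy\^en and Sibony \cite{dns}. Deroin and Kleptsyn \cite{dk} obtained unique ergodicity of minimal sets without invariant measure by a dynamical method, for transversely conformal $\mathcal C^1$ holonomy. Kaufmann \cite{kaufmann} computed the self-intersection of closed currents directed by Lipschitz laminations. Codimension one matters in the first assertion of the theorem: in higher codimension there may be no directed positive $dd^c$-closed current at all \cite{fsw}.

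The proof follows the scheme that Touzet \cite{touzet} uses for closed currents invariant by a regular holomorphic foliation. Two such currents have intersection number zero, so the Hodge index theorem makes their classes proportional (\cite[Lemme 2.5]{touzet}). Positivity and the Stokes formula then force auxiliary currents to be closed. For harmonic currents we use the form of the index theorem found in \cite{fs}. The passage from harmonic to pluriharmonic is modelled on Siu's $\partial\db$-Bochner formula \cite{siu}.

In \cite{touzet} the intersection number vanishes thanks to a transverse holomorphic coordinate. Here there is none, and the new step is Proposition \ref{flux}. The logarithm of the distance between two plaques may have unbounded gradient. By Landau's theorem, however, this gradient is the same up to a bounded error for all plaques at a given distance from a fixed one. (This use of functions omitting two values is classical for holomorphic motions \cite{br}.) We truncate at a prescribed \emph{mass} instead of a prescribed distance, and then only the variance of the gradient survives. The terms coming from $dT$ are controlled by a transverse energy of $dT$. That energy turns out to be finite whether or not the transverse energy of $T$ is.

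The last section gives two consequences in dimension at least three.

\section{Harmonic currents of a lamination}

\subsection{Harmonic currents}

The manifold $X$ is connected, and $dd^c=\frac i{2\pi}\partial\db$.

\begin{definition}
A {\bf lamination} $\LL$ is a nonempty compact set $K\subset X$, partitioned into connected immersed complex hypersurfaces (the leaves), with the following property. Each point of $K$ has holomorphic coordinates $(z,w)$, with $z$ in a ball of $\C^{n-1}$ centred at $0$ and $|w|<1/4$, in which a neighbourhood of the point in $K$ is a disjoint union of graphs over the ball,
$$P_a=\{w=h_a(z)\},\qquad h_a(0)=a\in E .$$
Here $E$ is compact, $h_a$ is holomorphic and depends continuously on $a$, and each plaque $P_a$ is an open subset of a leaf.
\end{definition}

Fix finitely many such flow boxes, and smooth functions $\chi_j$ with $\sum\chi_j^2=1$ near $K$. We require that $\chi_j$ have compact support in the $j$-th box, and that near this support $K$ be the union of the plaques of that box. Estimates in a box are made on a fixed small neighbourhood of $\supp\chi_j$. The symbols $\nabla,\dv,\Delta,\vol$ refer to the K\"ahler metric induced on the leaves.

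\begin{definition}
A {\bf harmonic current} is a nonzero $(1,1)$-current $T$ supported in $K$ which in each flow box has the form
$$T=\int f_a\,[P_a]\,d\mu(a),$$
where $\mu$ is a finite positive measure on $E$ and $f_a$ is a positive harmonic function on $P_a$, measurable in $a$, with $f_a(0)=1$. Its mass is $\int T\wedge\omega^{n-1}$. It is {\bf diffuse} if the measures $\mu$ have no atoms.
\end{definition}

For $n=2$ these are the nonzero directed positive $dd^c$-closed currents \cite{fs}. By Harnack's inequality, $f_a$ is bounded above and below and has bounded derivatives, uniformly in $a$. Since the plaques are disjoint, $T$ is closed if and only if almost every $f_a$ is constant, and $dd^cT=0$ if and only if almost every $f_a$ is pluriharmonic.

The measure $dm=f_a\vol_{P_a}d\mu(a)$ and the bounded vector field $\tau=\nabla\log f_a$ do not depend on the box. Let $H$ be a Borel function and $W$ a Borel leafwise vector field, both bounded together with the leafwise derivatives that occur below. A partition of unity and Green's formula on plaques give
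\begin{equation}\label{ipp}
\int\Delta H\,dm=0,\qquad \int\dv W\,dm=-\int\langle W,\tau\rangle\,dm .
\end{equation}

\begin{lemma}\label{diffuse}
If $\LL$ has no compact leaf, every harmonic current is diffuse.
\end{lemma}

\begin{proof}
An atom gives a positive integrable harmonic function on a leaf. The leaf is not compact, so by Harnack's inequality this function tends to $0$ at infinity. This contradicts the maximum principle.
\end{proof}

A $dd^c$-closed $(1,1)$-current pairs with closed forms. By the $\partial\db$-lemma it therefore has a class in $H^{1,1}(X,\R)$. We recall the index theorem in the form given in \cite[\S2]{fs}.

\begin{thm}\label{hodge}
A smooth real $dd^c$-closed $(1,1)$-form can be written $A=\theta+\partial\beta+\db\,\overline\beta$, where $\theta$ is the harmonic representative of its class and $\beta$ is a smooth $(0,1)$-form. Put $\sigma=\db\beta$. Then $\db A=-\partial\sigma$ and
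$$\int A^2\wedge\omega^{n-2}=\int\theta^2\wedge\omega^{n-2}-c_n\|\sigma\|_{L^2}^2,\qquad c_n>0 .$$
If $\int\theta\wedge\omega^{n-1}=0$ and $\theta\neq0$, then $\int\theta^2\wedge\omega^{n-2}<0$.
\end{thm}

\subsection{Neighbouring plaques}

From now on $T$ is a diffuse harmonic current. Its support is a union of leaves, and we replace $K$ by this support. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $X,\LL,T$ and on the auxiliary choices that we fix once and for all. Since $\mu$ has no atoms, compactness gives
\begin{equation}\label{noatom}
\sup_{z,w}\ \mu\{b:\ |w-h_b(z)|\leq r\}\longrightarrow0\qquad(r\to0).
\end{equation}

Write $g_b=w-h_b(z)$. Let $x$ be a point near $K$, and let $P_b$ be a plaque passing within a small fixed distance $\delta_0$ of $x$. This plaque continues to a unique plaque, still called $P_b$, in each box $j$ with $x\in\supp\chi_j$. The transverse measures $\mu^j$ of these boxes are equivalent, with bounded densities. Define
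$$u_b=-\sum_j\chi_j^2\log|g_b^j|^2,\qquad
F_b\,d\mu(b)=\vartheta(u_b)\sum_j\chi_j^2\,f_b^j(z^j)\,d\mu^j(b).$$
Here $\vartheta:\R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,u_0]$ and to $1$ on $[u_0+1,\infty)$. The number $u_0\geq1$ is so large that $u_b(x)\geq u_0$ forces $P_b$ to pass within $\delta_0/2$ of $x$. We put $F_b(x)=0$ for all other plaques. The function $u_b$ and the measure $F_b\,d\mu(b)$ do not depend on the box.

In a given box we have
$$u_b=-\log|g_b|^2+\varphi_b,\qquad \delta_b:=e^{-u_b/2}\approx|g_b| .$$
The functions $\varphi_b$ and $F_b$ are smooth in the ambient space, with derivatives bounded uniformly in $b$, and $\varphi_b$ depends continuously on $b$ in the smooth topology. Moreover $F_b=f_b$ on $P_b$, and $F_b\approx1$ where $u_b\geq u_0+1$.

\begin{lemma}\label{pairs}
Let $x\in P_a$, and let $b,c\neq a$ satisfy $u_b(x),u_c(x)\geq u_0$. Take all derivatives along $P_a$, at $x$.
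\begin{enumerate}
\item $|\nabla u_b|\lesssim u_b$ and $|\Delta u_b|\lesssim1$.
\item $|\nabla u_b-\nabla u_c|\lesssim1+|u_b-u_c|$.
\item As functions of $z$, the $2$-jets of $h_a$ and $h_b$ differ by $O(\delta_b^{1/2})$, and so do those of $F_b|_{P_a}$ and $f_b$. Also $\varphi_b(x)=\varphi_a(x)+O(\delta_b^{1/2})$.
\item $\Delta F_b=O(\delta_b^{1/2})$. If $f_b$ is pluriharmonic, then $dd^c(F_b|_{P_a})=O(\delta_b^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g_{ab}=h_a-h_b$ has no zero and $|g_{ab}|<1/2$. So $-\log|g_{ab}|$ is positive and pluriharmonic, and by Harnack's inequality its derivatives are bounded by a multiple of itself. This proves (1). It also shows that the $2$-jet of $g_{ab}$ is $O(\delta_bu_b^2)=O(\delta_b^{1/2})$, which gives the first sentence of (3). The restriction of $\varphi_b$ to $P_b$ is a smooth function, independent of $b$, of the point and the tangent space of $P_b$. This gives the rest of (3). Assertion (4) follows from (3), because $f_b$ is harmonic on $P_b$ and the coefficients of the Laplacian of a plaque depend smoothly on its $2$-jet.

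For (2), suppose $b\neq c$. Then $H=g_{ab}/g_{ac}$ is holomorphic and omits $0$ and $1$. Landau's theorem \cite{hempel} states that such a function on the unit disc satisfies $|H'(0)|\leq2|H(0)|\,(|\log|H(0)||+C)$, with $C$ absolute. Apply it on complex lines through $z$.
\end{proof}

\section{Vanishing of the self-intersection}

\subsection{The mass of small balls}

Let $k(s)=(1+e^{-s})^{-2}$. Note that $0<k'\leq2k$ and $k'(s)\lesssim e^{-|s|}$. For $x\in K$ and $t\geq0$, set
\begin{align*}
M&=\int k\,F_b\,d\mu(b),& V&=\int k\,\nabla F_b\,d\mu(b),\\
p&=\int k'F_b\,d\mu(b),& U&=\int k'F_b\nabla u_b\,d\mu(b),& q&=\int k'F_b|\nabla u_b|^2d\mu(b),
\end{align*}
where $k$ and $k'$ are evaluated at $u_b(x)-t$. The plaque through $x$ is $\mu$-negligible. Since $k(u_b-t)=(1+e^{t-\varphi_b}|g_b|^2)^{-2}$ is smooth in $x$, we may differentiate $M$ and $V$ under the integral sign. In particular
$$\partial_tM=-p,\qquad\nabla M=U+V .$$
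Roughly, $M$ is the transverse mass of the ball of radius $e^{-t/2}$ about $x$. The quantity $q$ is bounded for each $t$ by Lemma \ref{pairs}(1), and it will control the self-intersection of $T$ at that scale.

\begin{prop}\label{flux}
The function $Q(t)=\int q\,dm$ tends to $0$ as $t\to\infty$.
\end{prop}

For a Lipschitz lamination $\nabla u_b$ is bounded, and this follows at once from \eqref{noatom}. In general we need three lemmas. Put
$$\ell(t)=e^{-t/4}+\sup_{x\in K}\int\min\big(1,e^{(u_b-t)/2}\big)F_b\,d\mu(b).$$
By \eqref{noatom}, $\ell$ decreases to $0$.

\begin{lemma}\label{identity}
We have
\begin{equation}\label{bounds}
e^{-2t}\lesssim M\lesssim\ell(t),\qquad|V|\lesssim M,\qquad pq-|U|^2\lesssim\ell(t)\,p .
\end{equation}
There is a function $r(x,t)$ with $\int_t^\infty|r(x,s)|\,ds\lesssim\ell(t)$ such that, for every smooth function $\Gamma$ on $[0,\infty)$,
\begin{multline}\label{main}
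-\frac d{dt}\int\Gamma(M)\,q\,dm=\int\Gamma'(M)\big(pq-|U|^2+|V|^2\big)\,dm\\
+2\int\Gamma(M)\langle V,\tau\rangle\,dm-\int\Gamma(M)\,r\,dm .
\end{multline}
\end{lemma}

\begin{proof}
Since $K=\supp T$, the function $\int F_b\,d\mu(b)$ is bounded below on $K$, so $M\gtrsim e^{-2t}$. The bound $M\lesssim\ell(t)$ is clear. We have $|\nabla F_b|\lesssim F_b$ where $u_b\geq u_0+1$, and the other plaques contribute $O(e^{-2t})$ to $V$. Hence $|V|\lesssim M$. By Lemma \ref{pairs}(2),
\begin{align*}
pq-|U|^2&=\frac12\iint k'(u_b-t)\,k'(u_c-t)\,|\nabla u_b-\nabla u_c|^2F_bF_c\,d\mu(b)\,d\mu(c)\\
&\lesssim p\int k'(u_b-t)\,(1+|u_b-t|^2)\,F_b\,d\mu(b)\ \lesssim\ p\,\ell(t).
\end{align*}

Next we compute
\begin{align*}
\Delta M&=\int\big(k''F_b|\nabla u_b|^2+k'F_b\Delta u_b+2k'\langle\nabla u_b,\nabla F_b\rangle+k\,\Delta F_b\big)\,d\mu(b),\\
\dv V&=\int\big(k'\langle\nabla u_b,\nabla F_b\rangle+k\,\Delta F_b\big)\,d\mu(b).
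\end{align*}
Therefore
\begin{equation}\label{pde}
\Delta M-2\dv V+\partial_tq=r:=\int\big(k'F_b\Delta u_b-k\,\Delta F_b\big)\,d\mu(b).
\end{equation}
We have $\int_t^\infty k'(u-s)\,ds=k(u-t)$, and $e^{-u/4}\int_t^\infty k(u-s)\,ds\lesssim e^{-t/4}$ for all $u$. With Lemma \ref{pairs}(1) and (4), this gives the bound on $r$.

Multiply \eqref{pde} by $\Gamma(M)$ and integrate. By \eqref{ipp} and $\partial_tM=-p$,
\begin{align*}
\int\Gamma(M)\Delta M\,dm&=-\int\Gamma'(M)|\nabla M|^2dm,\\
-\int\Gamma(M)\dv V\,dm&=\int\Gamma'(M)\langle\nabla M,V\rangle\,dm+\int\Gamma(M)\langle V,\tau\rangle\,dm,\\
\int\Gamma(M)\,\partial_tq\,dm&=\frac d{dt}\int\Gamma(M)\,q\,dm+\int\Gamma'(M)\,pq\,dm .
\end{align*}
Since $2\langle\nabla M,V\rangle-|\nabla M|^2=|V|^2-|U|^2$, we obtain \eqref{main}.
\end{proof}

\subsection{The transverse energy of $dT$}

For $w\in\C$ put $\Phi_t(w)=(1+e^t|w|^2)^{-2}$. For a finite measure $\nu$ on $\C$ with values in a Euclidean space, with Fourier transform $\widehat\nu$, put
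$$\EE_t(\nu)=\int_{\R^2}\frac{|\widehat\nu(\xi)|^2}{e^t+|\xi|^2}\,d\xi\in[0,\infty].$$
In the next two lemmas $\Gamma$ satisfies
\begin{equation}\label{gamma}
|\Gamma(s)|+|s\Gamma'(s)|+|s^2\Gamma''(s)|\leq C_0\qquad(s\geq0),
\end{equation}
and the constants depend on $\Gamma$ only through $C_0$.

\begin{lemma}\label{plane}
Let $\mu'$ be a nonzero finite positive measure on $\C$. Then $\int(\Phi_t*\nu)\cdot d\nu\geq0$ for all $t$. With constants independent of $\mu'$ and $\nu$, we have
\begin{gather}
\EE_0(\nu)\lesssim\int_0^\infty\!\!\int(\Phi_t*\nu)\cdot d\nu\,dt,\label{lower}\\
\int_{t_1}^\infty\Big(\Big|\int\Gamma(\Phi_t*\mu')\,(\Phi_t*\nu)\cdot d\nu\Big|+\int\frac{|\Phi_t*\nu|^2}{\Phi_t*\mu'}\,d\mu'\Big)dt\lesssim\EE_{t_1}(\nu).\label{upper}
\end{gather}
\end{lemma}

\begin{proof}
Put $\eps=e^{-t/2}$, so that $\widehat\Phi_t(\xi)=\eps^2\widehat\Phi_0(\eps\xi)$. The function $\Phi_0=\int_0^\infty se^{-s}e^{-s|w|^2}ds$ is a mixture of Gaussians, and all its derivatives are integrable. So $\widehat\Phi_0$ is positive and rapidly decreasing. The first assertion and \eqref{lower} follow from Parseval's formula, because
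$$\int_0^\infty\widehat\Phi_t(\xi)\,dt=\int_0^1\widehat\Phi_0(\sqrt s\,\xi)\,ds\gtrsim(1+|\xi|^2)^{-1}.$$

Consider the Sobolev norms $\|Y\|_s^2=\int|\widehat Y|^2(1+\eps^2|\xi|^2)^sd\xi$, and take $Y=\Phi_t*\nu$. Then $\|Y\|_2\lesssim\eps^2\|\nu\|_{-2}$. For $i\leq2$ the derivatives of order $i$ of $\Phi_t$ are $O(\eps^{-i}\Phi_t)$. By \eqref{gamma}, those of $\Gamma(\Phi_t*\mu')$ are therefore $O(\eps^{-i})$, and multiplication by this function is uniformly bounded for $\|\cdot\|_2$. By duality, the first term in \eqref{upper} is $O(\eps^2\|\nu\|_{-2}^2)$.

Now tile the plane by squares $S$ of side $\eps$. On $S$ we have $\Phi_t*\mu'\gtrsim\mu'(S)$. By the Sobolev inequality, the second term in \eqref{upper} is thus at most a constant times
$$\sum_S\sup_S|Y|^2\lesssim\eps^{-2}\|Y\|_2^2\lesssim\eps^2\|\nu\|_{-2}^2 .$$
Finally $\int_{t_1}^\infty\eps^2(1+\eps^2|\xi|^2)^{-2}dt=(e^{t_1}+|\xi|^2)^{-1}$.
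\end{proof}

Fix a box $j$. Let $dz$ be Lebesgue measure, and let $\nabla_0$ be the Euclidean gradient in the real coordinates of $z$. Let $\Lambda_a(z)$ be the positive symmetric matrix such that
$$\langle\nabla H,\nabla H'\rangle\vol_{P_a}=(\Lambda_a\nabla_0H)\cdot(\Lambda_a\nabla_0H')\,dz$$
for all functions $H,H'$ on $P_a$. It is a smooth function of the $1$-jet of $P_a$. For $z$ in the projection of $\supp\chi_j$, let $\mu_z$ and $\nu_z$ be the images, under the map $b\mapsto h_b(z)$, of
$$f_b(z)\,d\mu(b)\qquad\text{and}\qquad\chi_j(z,h_b(z))\,\Lambda_b(z)\nabla_0f_b(z)\,d\mu(b).$$
These measures depend on $j$, which we omit from the notation. Note that $|\nu_z|\lesssim\mu_z$.

\begin{lemma}\label{local}
For $0\leq t_1\leq t_2<\infty$,
\begin{align*}
\int_{t_1}^{t_2}\!\!\int\Gamma(M)\langle V,\tau\rangle\,dm\,dt&=\sum_j\int dz\int_{t_1}^{t_2}\!\!\int\Gamma(\Phi_t*\mu_z)(\Phi_t*\nu_z)\cdot d\nu_z\,dt+O(\ell(t_1)),\\
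\int_{t_1}^{t_2}\!\!\int\frac{|V|^2}M\,dm\,dt&\lesssim\sum_j\int dz\int_{t_1}^{t_2}\!\!\int\frac{|\Phi_t*\nu_z|^2}{\Phi_t*\mu_z}\,d\mu_z\,dt+\ell(t_1).
\end{align*}
\end{lemma}

\begin{proof}
At $x=(z,w)\in P_a\cap\supp\chi_j$, put $W=\chi_j\Lambda_a\int k\,\nabla_0(F_b|_{P_a})\,d\mu(b)$. By the definitions,
$$\chi_j^2\langle V,\tau\rangle\,dm=W\cdot d\nu_z\,dz,\qquad\chi_j^2|V|^2dm=|W|^2d\mu_z\,dz .$$
Put $\varphi=\varphi_a(x)$, which is bounded. We have $k(u_b-t)=\Phi_{t-\varphi_b}(g_{ab})$, and $\delta^{1/2}(1+e^t\delta^2)^{-2}\leq e^{-t/4}$ for all $\delta>0$. Plaques with $u_b\leq u_0+1$, or far from $x$, contribute $O(e^{-2t})$. So Lemma \ref{pairs}(3) gives
$$M=\Phi_{t-\varphi}*\mu_z(w)+O(e^{-t/4}),\qquad W=\Phi_{t-\varphi}*\nu_z(w)+O(e^{-t/4}).$$
Moreover $M\approx\Phi_{t-\varphi}*\mu_z(w)$. Indeed the contributions of nearby plaques are comparable, and both quantities are $\gtrsim e^{-2t}$. Also, $W$ and $\Phi_{t-\varphi}*\nu_z(w)$ are $O(M)$. Using $|\Gamma'(s)|\leq C_0/s$, we deduce that
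\begin{align*}
\Gamma(M)\,W&=\Gamma(\Phi_{t-\varphi}*\mu_z)\,\Phi_{t-\varphi}*\nu_z+O(e^{-t/4}),\\
|W|^2/M&\lesssim|\Phi_{t-\varphi}*\nu_z|^2/(\Phi_{t-\varphi}*\mu_z)+e^{-t/4}.
\end{align*}
Integrate in $t$ with $x$ fixed. The main terms on the right are $O(M)$, so replacing $t-\varphi$ by $t$ changes their integrals by $O(\ell(t_1))$. It remains to integrate in $x$ and to sum over $j$.
\end{proof}

\subsection{Proof of Proposition \ref{flux}}

First take $\Gamma=1$ in \eqref{main}. Since $Q\geq0$, we get
$$2\int_0^t\!\!\int\langle V,\tau\rangle\,dm\,ds\leq Q(0)+O(1)\qquad\text{for all }t .$$
By Lemma \ref{local}, \eqref{lower} and monotone convergence, $\sum_j\int\EE_0(\nu_z)\,dz$ is finite. By dominated convergence,
\begin{equation}\label{tail}
\EE(t):=\sum_j\int\EE_t(\nu_z)\,dz\longrightarrow0\qquad(t\to\infty).
\end{equation}

Now fix a smooth nondecreasing function $\Gamma_0$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Take $\Gamma(s)=\Gamma_0(s/\lambda)$ with $\lambda>0$. Then \eqref{gamma} holds with $C_0$ independent of $\lambda$. By \eqref{bounds}, $\Gamma(M)$ vanishes identically for large $t$. So we can integrate \eqref{main} from $t_1$ to $\infty$ with no boundary term at infinity.

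We bound the resulting terms. By \eqref{bounds} and $p=-\partial_tM$,
$$\int_{t_1}^\infty\Gamma'(M)\,(pq-|U|^2)\,dt\lesssim\ell(t_1)\int_{t_1}^\infty\Gamma'(M)\,p\,dt\leq\ell(t_1).$$
Since $\Gamma'(M)\leq C_0/M$, Lemma \ref{local} and \eqref{upper} show that the two terms containing $V$ are $O(\ell(t_1)+\EE(t_1))$. The term containing $r$ is $O(\ell(t_1))$. Hence
$$\int\Gamma_0\big(M(x,t_1)/\lambda\big)\,q(x,t_1)\,dm(x)\lesssim\ell(t_1)+\EE(t_1),$$
uniformly in $\lambda$. Letting $\lambda\to0$ gives $Q(t_1)\lesssim\ell(t_1)+\EE(t_1)$, and \eqref{tail} concludes the proof. \qed

\subsection{Regularization}

Fix a smooth convex function $\kappa$ with $\kappa(s)=0$ for $s\leq-1$ and $\kappa(s)=s$ for $s\geq1$. Let $t$ be large and $\eps=e^{-t/2}$. By the Poincar\'e--Lelong formula,
$$\eta_b:=[P_b]+dd^c\kappa(u_b-t)=\kappa'(u_b-t)\,dd^c\varphi_b+\kappa''(u_b-t)\,du_b\wedge d^cu_b .$$
This is a smooth closed form, supported where $|g_b|\leq C\eps$. We define a smooth real form on $X$ by
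$$T_t=\int F_b\,\eta_b\,d\mu(b).$$
It is bounded in $L^1$, and $dd^cT_t=\int dd^cF_b\wedge\eta_b\,d\mu(b)$. Since $\kappa(u_b-t)\to0$ in $L^1$ uniformly in $b$, we have $T_t\to T$ as currents.

Put $m_\eps(x)=\mu\{b:|g_b(x)|\leq C\eps\}$. Then $\sup m_\eps\to0$ by \eqref{noatom}, and $\|m_\eps\|_{L^1}\lesssim\eps^2$. The form $\eta_b$ is bounded below by a fixed negative multiple of $\omega$, so
\begin{equation}\label{almostpos}
T_t\geq-o(1)\,\omega .
\end{equation}
Where $\kappa''(u_b-t)\neq0$, we have $|g_b|\approx\eps$ and $\partial u_b=-dg_b/g_b+O(1)$. Thus
\begin{equation}\label{leading}
\eta_b=O(\eps^{-2})\,i\,dg_b\wedge d\overline g_b+O(\eps^{-1}).
\end{equation}

\begin{prop}\label{selfint}
As $t\to\infty$,
\begin{equation}\label{E1}
\int_X\Big(\iint|\eta_a\wedge\eta_b|\,d\mu(a)\,d\mu(b)\Big)\,\omega^n\longrightarrow0 .
\end{equation}
Moreover, let $R=T\wedge\Omega$, where $\Omega$ is a bounded Borel $(n-2,n-2)$-form on the leaves. Then
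\begin{equation}\label{E2}
\int R\wedge T_t\longrightarrow0 .
\end{equation}
\end{prop}

\begin{proof}
Since $dg_a\wedge dg_b=dg_a\wedge dg_{ab}$, the formula for $\partial u_b$ gives
$$|\eta_a\wedge\eta_b|\lesssim\eps^{-4}|dg_{ab}|^2+\eps^{-2}.$$
The left side vanishes unless $|g_a|\leq C\eps$ and $|g_{ab}|\leq2C\eps$. At the point $(z,h_a(z))$ we have $|dg_{ab}|\lesssim|g_{ab}|(1+|\nabla u_b|)$. If $|g_{ab}|\leq2C\eps$, we also have $k(u_b-t)\approx1$ and $k'(u_b-t)\approx\eps^{-2}|g_{ab}|^2$. So for fixed $z$, the integral of $|\eta_a\wedge\eta_b|$ with respect to $w$ is at most a constant times
$$\big(k'(u_b-t)\,|\nabla u_b|^2+k(u_b-t)\big)F_b,$$
evaluated at $(z,h_a(z))$. Integrating in $b$, $z$ and $a$ bounds \eqref{E1} by a multiple of $\int(q+M)\,dm$. This tends to $0$ by Proposition \ref{flux} and \eqref{bounds}.

Since $\kappa'\lesssim k$ and $\kappa''\lesssim k'$, the restriction of $T_t$ to a leaf is $O(q+M)$. This proves \eqref{E2}.
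\end{proof}

\section{Uniqueness of the harmonic current}

\subsection{Harmonic currents are pluriharmonic}

For $n=2$ there is nothing to prove. For $n\geq3$ we use the following consequence of the Hodge--Riemann relations. Let $G$ be the Green operator of the $\db$-Laplacian of $X$, and let $L=\omega\wedge\cdot\,$.

\begin{lemma}\label{HR}
Let $n\geq3$, and let $A$ be a smooth real $(1,1)$-form. Then $\partial\db A=\partial\db(\phi\,\omega)+\db\gamma$, for a function $\phi$ and a $(2,1)$-form $\gamma$ such that
$$\|d\phi\|_{L^2}^2+\|\gamma\|_{L^2}^2\lesssim\|dd^cA\wedge\omega^{n-2}\|_{L^2}^2+\Big|\int A\wedge dd^cA\wedge\omega^{n-3}\Big| .$$
\end{lemma}

\begin{proof}
Solve $dd^c\phi\wedge\omega^{n-1}=dd^cA\wedge\omega^{n-2}$. Then $\|d\phi\|_{L^2}\lesssim\|dd^cA\wedge\omega^{n-2}\|_{L^2}$. Put $A_0=A-\phi\,\omega$, so that $L^{n-2}\partial\db A_0=0$. By Stokes' formula,
\begin{equation}\label{split}
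\int A\wedge dd^cA\wedge\omega^{n-3}=\int A_0\wedge dd^cA_0\wedge\omega^{n-3}+\int\phi\,dd^c\phi\wedge\omega^{n-1},
\end{equation}
and the last term is a constant multiple of $\|d\phi\|_{L^2}^2$.

Let $\gamma=\db^*G\,\partial\db A_0$. Then $\db\gamma=\partial\db A_0$. Since $\partial$ commutes with $G$ and anticommutes with $\db^*$, the form $\gamma$ is $\partial$-exact. The operator $L$ commutes with $G$ and $\partial$, and $[L,\db^*]$ is a constant multiple of $\partial$. As $\partial\db A_0$ is killed by both $\partial$ and $L^{n-2}$, we get $L^{n-2}\gamma=0$. Thus $\gamma$ is primitive.

Conjugating $\db(\gamma+\partial A_0)=0$ shows that $\overline\gamma+\db A_0$ is $\partial$-closed. Its product with the $\partial$-exact form $\gamma\wedge\omega^{n-3}$ therefore has integral zero. Hence
$$\int A_0\wedge\partial\db A_0\wedge\omega^{n-3}=-\int\db A_0\wedge\gamma\wedge\omega^{n-3}=\int\overline\gamma\wedge\gamma\wedge\omega^{n-3}.$$
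By the Hodge--Riemann relations, the last integral is a nonzero constant times $\|\gamma\|_{L^2}^2$. Together with \eqref{split}, this proves the lemma.
\end{proof}

\begin{prop}\label{pluri}
Every diffuse harmonic current is $dd^c$-closed.
\end{prop}

\begin{proof}
Let $n\geq3$. Since $f_b$ is harmonic, the form $dd^cF_b\wedge dg_b\wedge d\overline g_b\wedge\omega^{n-2}$ vanishes along $P_b$. It is therefore $O(\eps)$ on the support of $\eta_b$. By \eqref{leading},
$$|dd^cT_t\wedge\omega^{n-2}|\lesssim\eps^{-1}m_\eps,\qquad\|dd^cT_t\wedge\omega^{n-2}\|_{L^2}^2\lesssim\sup m_\eps\longrightarrow0 .$$
By \eqref{E1}, $\int T_t\wedge dd^cT_t\wedge\omega^{n-3}\to0$ as well. Lemma \ref{HR} now shows that $dd^cT_t\to0$ as currents. Hence $dd^cT=0$.
\end{proof}

\subsection{Application of the index theorem}

Let $D$ denote either $T$ itself, or a difference $T_1-T_2$ of two harmonic currents with $T_1+T_2=T$. In both cases $D=\int f_b^D[P_b]\,d\mu(b)$ with $|f_b^D|\leq f_b$. By Proposition \ref{pluri}, almost every $f_b^D$ is pluriharmonic. Define $F^D_b$ and $D_t$ from $f^D_b$, as $F_b$ and $T_t$ were defined from $f_b$. Then $D_t\to D$, and $D_t$ is bounded in $L^1$.

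\begin{lemma}\label{correction}
There are smooth real $dd^c$-closed forms $\widetilde D_t$ such that $\widetilde D_t-D_t\to0$ uniformly. They satisfy $\int\widetilde D_t^2\wedge\omega^{n-2}\to0$.
\end{lemma}

\begin{proof}
The form $dd^cF^D_b\wedge dg_b\wedge d\overline g_b$ vanishes along $P_b$, so \eqref{leading} gives $|dd^cD_t|\lesssim\eps^{-1}m_\eps$. Let $A_t$ be the real part of $\db^*\partial^*G^2\,\partial\db D_t$. Then $dd^cA_t=dd^cD_t$.

The operator $\db^*\partial^*G^2$ is pseudodifferential of order $-2$, so its kernel is $O(d(x,y)^{2-2n})$. Integrating first in $z$ and then in $w$ gives
$$\int_{|g_b(y)|\leq C\eps}d(x,y)^{2-2n}\,\omega^n(y)\lesssim\eps^2\log(1/\eps),$$
uniformly in $x$ and $b$. Hence $|A_t|\lesssim\eps\log(1/\eps)$, and we take $\widetilde D_t=D_t-A_t$. The last assertion follows from \eqref{E1} and the $L^1$ bound on $D_t$.
\end{proof}

Apply Theorem \ref{hodge} to $\widetilde D_t$, and call $\theta_t,\sigma_t$ the resulting forms. Since $\widetilde D_t\to D$, the forms $\theta_t$ converge to the harmonic representative of the class $\{D\}$. Therefore
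\begin{equation}\label{limit}
c_n\|\sigma_t\|_{L^2}^2\longrightarrow\{D\}^2\cdot\{\omega\}^{n-2},\qquad\db D=-\lim\partial\sigma_t .
\end{equation}

\begin{prop}\label{proportional}
\begin{enumerate}
\item The class $\alpha$ of a diffuse harmonic current $T$ satisfies $\alpha^2\cdot\{\omega\}^{n-2}\geq0$, with equality if and only if $T$ is closed.
\item If $T_1,T_2$ are diffuse harmonic currents of mass one, then $T_1-T_2$ is closed and its class is zero.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $D=T$ in \eqref{limit}. This gives the inequality, and shows that equality implies $\db T=0$. As $T$ is real, it is then closed. Conversely, if $T$ is closed, then
$$\alpha^2\cdot\{\omega\}^{n-2}=\lim\int T\wedge\widetilde T_t\wedge\omega^{n-2}=0$$
by Lemma \ref{correction} and \eqref{E2}.

(2) Apply the constructions above to $T=T_1+T_2$ and $D=T_1-T_2$. We have $\{D\}\cdot\{\omega\}^{n-1}=0$, while $\{D\}^2\cdot\{\omega\}^{n-2}\geq0$ by \eqref{limit}. Theorem \ref{hodge} forces $\{D\}=0$. Then \eqref{limit} gives $\sigma_t\to0$ and $\db D=0$.
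\end{proof}

\subsection{End of the proof of the main theorem}

Harmonic currents exist by Garnett's theorem. They are diffuse by Lemma \ref{diffuse}, and $dd^c$-closed by Proposition \ref{pluri}. If one of them is closed, Proposition \ref{proportional} shows that we are in case (a).

Suppose that none is closed, and let $T_1,T_2$ have mass one. We conclude as in \cite{fs}. By Proposition \ref{proportional}(2), the density of $D=T_1-T_2$ on almost every plaque $P_a$ is a constant $c(a)$. The local currents
$$D^+=\int\max(c(a),0)\,[P_a]\,d\mu(a)$$
glue, because they correspond to the positive part of the measure $D\wedge\omega^{n-1}$. If $D^+$ were nonzero, it would be a closed harmonic current. So $D^+=0$, and since $D$ has total mass zero, $D=0$. With Proposition \ref{proportional}(1), this is case (b).

In $\mathbb P^2$ the class of a harmonic current has positive square, so case (a) cannot occur. This proves the corollary. \qed

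\begin{rem}
In case (b) the lamination has a single minimal set, since each minimal set carries a harmonic current. Moreover the harmonic current has pluriharmonic densities, so up to a factor it does not depend on $\omega$. In case (a) uniqueness may fail, as for a linear foliation of a torus whose leaves are neither compact nor dense.
\end{rem}

\section{A remark about dimension at least three}

\subsection{A closed current contained in the leaves}

Let $n\geq3$, and let $T$ be a diffuse harmonic current. The leafwise form $\rho=d\log f_a\wedge d^c\log f_a$ is well defined, bounded and semipositive. Since $f_a$ is pluriharmonic,
$$f_a\,\rho=dd^c(f_a\log f_a).$$
So $T\wedge\rho$ is a \emph{closed} positive current, and it vanishes only if $T$ is closed. Put
$$R=T\wedge\rho\wedge\omega^{n-3}\ \text{ if $T$ is not closed},\qquad R=T\wedge\omega^{n-2}\ \text{ if $T$ is closed}.$$
In both cases $R$ is a nonzero closed positive current of bidimension $(1,1)$, to which \eqref{E2} applies. By Stokes' formula on plaques, $\int R\wedge d\zeta=0$ for every Borel leafwise $1$-form $\zeta$ which is bounded together with its first leafwise derivatives.

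\subsection{Two obstructions}

We say that the normal bundle $N$ of the leaves is \emph{positive} if it has a Hermitian metric whose curvature is positive along the leaves. The metric and its first two leafwise derivatives are required to be continuous on $K$.

Following Brunella \cite{brunella}, positivity of $N$ in dimension at least three was excluded for smooth Levi-flat hypersurfaces in \cite{bi,brink}. It was excluded in \cite{ab} for nonsingular invariant sets of holomorphic foliations with ample normal bundle. The next statement needs no transverse regularity.

\begin{thm}
Let $\LL$ be a lamination by complex hypersurfaces, without compact leaf, in a compact K\"ahler manifold $X$ of dimension $n\geq3$. Then:
\begin{enumerate}
\item the class $\alpha$ of a harmonic current is nonzero, nef and not big, so that $h^{1,1}(X)\geq2$;
\item the normal bundle $N$ is not positive.
\end{enumerate}
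\end{thm}

\begin{proof}
(1) The class is nonzero because $T$ has positive mass. By \eqref{almostpos} and Lemma \ref{correction}, $\alpha$ pairs nonnegatively with every closed positive current of bidimension $(1,1)$. By the duality theorem of Demailly and P\u aun \cite{dp}, it is nef. By \eqref{E2}, $\alpha\cdot\{R\}=0$.

Suppose that $\alpha$ is big. By \cite{demailly}, it contains a current $\theta+dd^c\psi\geq c\,\omega$ with $c>0$, where $\theta$ is smooth and $\psi$ is smooth outside a proper analytic set $Z$, along which it tends to $-\infty$. Replace $\psi$ by a regularized maximum of $\psi$ and $-i$. We get smooth forms in $\alpha$ which are $\geq c\,\omega$ on $\{\psi>1-i\}$ and $\geq-C\omega$ everywhere. Only countably many plaques lie in $Z$, and the others meet it in a set of volume zero. So $R$ has no mass on $Z$. Letting $i\to\infty$ gives $\alpha\cdot\{R\}>0$, a contradiction.

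(2) The expressions $e^{-\varphi_a}|dg_a|^2$ define a metric on $N$. Suppose that its product with a function $e^{-\psi}$ has positive curvature, and put $v_b=u_b+\psi$ on $K$. By the continuity of $\varphi_b$ in $b$, there is $c>0$ such that $dd^cv_b\geq c\,\omega$ on $P_a$ wherever $v_b$ is large. Define
$$I(t)=\int R\wedge\omega\int\kappa'(v_b-t)\,F_b\,d\mu(b),\qquad J(t)=\int R\wedge\int F_b\,dd^c\kappa(v_b-t)\,d\mu(b).$$
For large $t$ we have $J(t)\geq c\,I(t)$, and $I(t)>0$ because $K=\supp T$. As in the proof of \eqref{E2}, $J(t)\lesssim\int(q+M)\,dm\to0$.

For $t'>t$, put $\Psi_b=\kappa(v_b-t)-\kappa(v_b-t')$. Stokes' formula for the form $\zeta=\int(F_b\,d^c\Psi_b-\Psi_b\,d^cF_b)\,d\mu(b)$ gives
$$J(t)-J(t')=\int R\wedge\int\Psi_b\,dd^cF_b\,d\mu(b).$$
By Lemma \ref{pairs}(4), $|dd^cF_b|\lesssim e^{-v_b/4}$ along the leaves. By convexity,
$$0\leq\Psi_b\leq\kappa(v_b-t)\leq(v_b-t+1)\,\kappa'(v_b-t).$$
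Hence $J(t)-J(t')\lesssim e^{-t/4}I(t)$, uniformly in $t'$. Letting $t'\to\infty$, we obtain $c\,I(t)\lesssim e^{-t/4}I(t)$. This is impossible for large $t$.
\end{proof}

\end{document}
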